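# Explicit conference signals for almost all orders with a given number of prime factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conference signal on $\mathbb Z_n$ vanishes at $0$ and is otherwise unimodular, in both time and frequency. Fallon and Iverson constructed such signals for $n=3p$, and non-character examples for primes $p\equiv1\pmod 6$. We construct non-character examples for all but $O(x/\log^2x)$ primes up to $x$. For every $k\ge2$ we construct conference signals for almost all $n$ with $k$ prime factors, and in total we reach $x/(\log x)^{o(1)}$ orders up to $x$. These signals are limits of explicit, geometrically convergent iterations. We also give three new families in closed form.

## 1. Introduction

Let $\mathcal Ff(s)=n^{-1/2}\sum_t f(t)e^{-2\pi ist/n}$, and let $\delta$ be the point mass at $0$. A function $f:\mathbb Z_n\to\mathbb C$ is a *conference signal* if $|f|=|\mathcal Ff|=1-\delta$. Nontrivial multiplicative characters modulo a prime are examples. H. Cohn asked whether, for prime $n$, their multiples are the only ones. We call any other example *non-character*.

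**Known results.** Benoist [B] used Floer homology to prove that odd conference signals exist for all odd $n\ge 3$, and that non-character ones exist for all primes $p\ge11$. His proofs do not produce the signals. Fallon and Iverson [FI] certified numerical examples for odd $n<1000$. They also gave two explicit infinite families, which to my knowledge are the only ones known besides characters:

- $n=3p$ with $p>3$ prime [FI, Theorem 5.1];
- non-character signals for primes $p\equiv1\pmod6$, $p\ge13$ [FI, Theorem 6.1].

These families cover half of the primes, a density-zero subset of the products of two primes, and no order with three or more prime factors. They contain $O(x/\log x)$ orders up to $x$. Fallon and Iverson remark that their first construction does not seem to extend to other products $pq$.

**New results.** The first theorem gives formulas in radicals and Gauss sums, as in [FI].

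**Theorem 1.** *There are closed formulas for conference signals of the following orders, where $p$ and $q$ are primes.*

(a) *$n=p\equiv1\pmod4$, $p\ge17$. The signal is non-character.*

(b) *$n=pq$ with $p\ne q$ and $p\equiv q\equiv1\pmod4$. The signal is even and $\mathcal Ff=f$.*

(c) *$n=pq$ with $q\equiv5\pmod8$, $p\equiv3\pmod4$ and $p>q$. The signal is odd, and $\mathcal Ff=-if$ if $q>5$.*

Thus the $3$ in "$n=3p$ for every prime $p>3$" can be replaced by any prime $q\equiv5\pmod 8$. Parts (b) and (c) also give infinite families for the existence questions in [FI, Problems 7.2(b),(c) and 3.2(a)]. By [FI, Theorem 2.1], part (b) yields symmetric complex conference matrices of order $pq+1$.

For the main theorems we allow limits. A signal is *constructed* if it is given by a closed formula or by the iteration of Lemma 1 below. Each run of the iteration starts from a closed formula in characters, Gauss sums and the outputs of earlier runs, and we prove that its error bound halves at every step. The linear systems involved have size at most $n$ and inverse norm $n^{O(1)}$. Hence $b$ binary digits of the exact signal can be computed deterministically in time polynomial in $n$ and $b$.

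**Theorem 2.** *A non-character conference signal can be constructed for every sufficiently large prime $p$ such that $p-1$ has a divisor in $[3,p^{1/250}]$. This covers all but $O(x/\log^2x)$ primes $p\le x$.*

**Theorem 3.** *Conference signals on $\mathbb Z_n$ can be constructed for all $n$ in a set $\mathcal E$ with the following properties.*

(a) *For every odd prime $q$ and every prime $p\ge10^6(4q)^{q+1}$, we have $qp\in\mathcal E$.*

(b) *For every $k\ge2$, $\mathcal E$ has relative density $1$ among the integers with exactly $k$ prime factors.*

(c) *$|\mathcal E\cap[1,x]|=x/(\log x)^{o(1)}$.*

Theorems 2 and 3 do not give formulas in radicals, and their thresholds are not optimized. They leave open the non-squarefree orders and, for example, primes with $(p-1)/2$ prime.

We take the use of dilation-equivariant spaces from [B], and the equation $\mathcal Ff=\bar f$ from [FI]. The auxiliary sequences $w_i$ in §7 are analogues of Björck's sequences [Bj].

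## 2. Notation and cited facts

For odd squarefree $n$, write $\mathbb Z_n=\prod_{q\mid n}\mathbb F_q$. Then $\mathcal F=\bigotimes\mathcal F_q$, where $\mathcal F_q$ has kernel $q^{-1/2}e_q(-st)$ for a nontrivial additive character $e_q$. Put
$$Rf=\overline{\mathcal Ff}.$$
This is an antiunitary involution.

Multiplicative characters vanish at $0$. The trivial one is $1^*$, the quadratic one is $\chi_q$, and $\mathbf 1=\delta+1^*$. On $\mathbb F_q$,
$$\mathcal F\delta=\frac{\delta+1^*}{\sqrt q},\qquad \mathcal F1^*=\frac{(q-1)\delta-1^*}{\sqrt q},\qquad R\psi=\gamma(\psi)\psi\quad(\psi\ne1^*),\tag{1}$$
where $\gamma(\psi)=q^{-1/2}\sum_t\bar\psi(t)e_q(t)$ is unimodular.

The functions $\delta$ and $[\psi]=\psi/\sqrt{q-1}$ form an orthonormal basis. Let $R^0_q$ be the antiunitary involution that swaps $\delta$ and $[1^*]$ and agrees with $R$ on nontrivial characters. By (1), $\|R-R_q^0\|_2\le2/\sqrt q$.

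For $\phi\ne1^*$ and $\psi\notin\{1^*,\phi,\bar\phi\}$, put
$$\mu_\phi(\psi)=\frac{\gamma(\phi\psi)\gamma(\phi\bar\psi)}{\gamma(\phi)^2}=\psi(-1)\frac{J(\phi,\psi)}{J(\bar\phi,\psi)},\tag{2}$$
where $J$ is the Jacobi sum.

**Fact A** [B, Proposition 3.1]. *If $\mu_\phi(\psi)$ is a root of unity, then $\phi$ has order $2$, or the orders of $(\phi,\psi)$ are $(3,4)$, $(3,6)$, $(3,10)$, $(4,6)$, $(5,6)$ or $(5,10)$.*

**Fact B** (Katz [K1, Theorem 9.5], [K2, Theorem 8.4.2]). *For distinct characters $\psi_j$ modulo $p$ and integers $n_j$, not all zero,*
$$\sum_\phi\prod_j\gamma(\phi\psi_j)^{n_j}\ll\sqrt p\,\sum_j|n_j|.$$
*The sum is over those $\phi$ for which every $\phi\psi_j$ is nontrivial, and the implied constant is absolute.*

## 3. Proof of Theorem 1

### Part (a)

Let $\phi$ have order $p-1$ and let $\lambda$ have order $4$. Each $\phi\lambda^j$ has order at least $4$. For $\kappa\in\{1,i\}$, choose real $\alpha_0,\dots,\alpha_3$ with $e^{2i\alpha_j}=\kappa^j\gamma(\phi\lambda^j)$. Put
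$$A=\alpha_2-\alpha_0,\qquad B=\alpha_3-\alpha_1,\qquad E=\alpha_1+\alpha_3-\alpha_0-\alpha_2 .$$
The numbers $e^{4iA}$, $e^{4iB}$, $e^{2i(E\pm A)}$ and $e^{-2i(E\pm B)}$ have the form $\mu_{\phi\lambda^j}(\lambda^2)$ or $\mu_{\phi\lambda^j}(\lambda)$. By Fact A, none of $\cos A$, $\cos B$, $\sin(E\pm A)$, $\sin(E\pm B)$ vanishes.

Changing $\kappa$ shifts $A$ and $E$ by $\pi/2$ modulo $\pi$. We can therefore choose $\kappa$ so that $\sin^2E>\sin^2A$. Define
$$P=\sin A\cos B,\qquad Q=\cos A\sin B,\qquad \Delta=\pm\sqrt{\sin^2E-\sin^2A\sin^2B},$$
$$s=\frac{\Delta+P}{\sin(E-A)},\qquad t=-\frac{\Delta+Q}{\sin(E+B)}.$$
Then $\Delta^2-P^2=\sin(E+A)\sin(E-A)>0$ and $\Delta^2-Q^2=\sin^2E-\sin^2B\neq0$.

For some sign of $\Delta$ we have $st\cos A\cos B<0$. Indeed, if $|\Delta|<|Q|$, the two signs give opposite signs of $st$. If $|\Delta|>|Q|$, then $(\Delta+P)(\Delta+Q)>0$, and both $\sin(E-A)\cos A$ and $\sin(E+B)\cos B$ have the sign of $\sin E$, so either sign works.

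Fix such a sign and set
$$\rho=\sqrt{-\frac{s\cos A}{t\cos B}},\qquad (c_0,\dots,c_3)=(e^{i\alpha_0},\ \rho e^{i\alpha_1},\ se^{i\alpha_2},\ \rho te^{i\alpha_3}),\qquad h(z)=\sum_jc_jz^j .$$
With indices modulo $4$, we have $\sum c_{j+2}\bar c_j=2(s\cos A+\rho^2t\cos B)=0$. For $Z=\rho^{-1}\sum c_{j+1}\bar c_j$,
$$\operatorname{Im}(Ze^{i(\alpha_2-\alpha_3)})=P-Q-s\sin(E-A)-t\sin(E+B)=0,$$
$$\operatorname{Im}(Ze^{i(\alpha_3-\alpha_0)})=\sin(E+A)+s(P+Q)+st\sin(E+B)=\sin(E+A)+s(P-\Delta)=0 .$$
The two rotation angles differ by $E+B\notin\pi\mathbb Z$, so $Z=0$. Hence $|h|$ is constant on the fourth roots of unity.

Let $f=\phi\,h(\lambda)/|h(1)|$. By (1), $Rf=\phi\,h(\bar\kappa\lambda)/|h(1)|$, so $f$ is a conference signal. It is non-character because all $c_j$ are nonzero.

### Part (b)

Assume $q<p$, and let $\varepsilon=\chi_p(q)=\chi_q(p)$. For $\ell\in\{p,q\}$ we have $\mathcal F_\ell\chi_\ell=\varepsilon\chi_\ell$. Put
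$$t_\ell=\frac1{1+\varepsilon\sqrt\ell},\quad E_\ell=\delta+t_\ell1^*,\quad k_\ell=\frac{\sqrt\ell}{\ell-1},\quad k_0=\frac{\sqrt p+\sqrt q}{(p-1)(q-1)}.$$
Define $E'_\ell$ in the same way with $-\varepsilon$ in place of $\varepsilon$. By (1), $E_\ell$ and $E_\ell'$ are eigenvectors of $\mathcal F_\ell$ with eigenvalues $\varepsilon$ and $-\varepsilon$. So $\mathcal F$ fixes
$$K=\tfrac\varepsilon2(E_p\otimes E_q-E_p'\otimes E'_q)=k_p\,1^*\otimes\delta+k_q\,\delta\otimes1^*-k_0\,1^*\otimes1^*.$$
Consider the following equation, of degree at most two in $X$:
$$\bigl(k_0^2X+t_q^2(1-k_p^2X)\bigr)\bigl(k_0^2X+t_p^2(1-k_q^2X)\bigr)=k_0^2X.\tag{3}$$
At $X=0$ the left side is larger. At $X=k_q^{-2}$ the ratio of the left side to the right is at most
$$(k_0/k_q)^2+t_q^2\le(\sqrt{13}-1)^{-2}+(\sqrt5-1)^{-2}<1 .$$
So (3) has a root $X\in(0,k_q^{-2})$. Since $k_p<k_q$, the numbers
$$a=\sqrt{1-k_p^2X},\qquad b=\sqrt{1-k_q^2X},\qquad c=\frac{ab\,t_pt_q}{k_0\sqrt X}$$
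are real. Define
$$f=\sqrt X\,K+c\,\chi_p\otimes\chi_q+ia\,\chi_p\otimes E_q+ib\,E_p\otimes\chi_q .$$
Then $f$ is even, $\mathcal Ff=f$ and $f(0,0)=0$. Also $|f|=1$ on the rest of the two axes. For $x,y\ne0$,
$$|f(x,y)|^2=k_0^2X+c^2+a^2t_q^2+b^2t_p^2+2\chi_p(x)\chi_q(y)\bigl(abt_pt_q-ck_0\sqrt X\bigr),$$
and this equals $1$ by (3).

### Part (c)

Keep $\varepsilon$ and $t=t_q$. Now $\mathcal F_p\chi_p=-i\varepsilon\chi_p$. If $q=5$, replace $e_p$ and $e_q$ by the standard additive characters and take $\varepsilon=1$; this only permutes the nonzero frequencies. Thus $4t^2<0.39$ if $q=5$, and $4t^2<0.59$ in all cases.

Let $W$ equal $W_+$ on the nonzero squares of $\mathbb F_q$, $W_-$ on the nonsquares, and $(W_++W_-)/(2t)$ at $0$. Then $W\in\operatorname{span}(E_q,\chi_q)$, so $\chi_p\otimes W$ has eigenvalue $-i$.

A quartic character $\psi$ modulo $q$ is odd. In the basis $\operatorname{Re}\psi,\operatorname{Im}\psi$ of their span, $\mathcal F_q=-iN$, where $N$ is real and symmetric and $N^2=1$. Its trace is $0$, since $\mathcal F_q$ swaps the lines of $\psi$ and $\bar\psi$. In this basis let
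$$u=(1,\ c+i\sqrt{1-c^2}),\qquad v=(v_+,v_-)=Mu,\qquad M=(1+\sqrt pN)^{-1}=\frac{\sqrt pN-1}{p-1},$$
where $c\in[-1,1]$. By (1), the odd function
$$f=\chi_p\otimes W+1^*\otimes v+\delta\otimes u$$
satisfies $\mathcal Ff=-if$. It is a conference signal provided that
$$\operatorname{Re}(W_\pm\bar v_\pm)=0,\qquad |W_\pm|^2=1-|v_\pm|^2,\qquad |W_++W_-|=2|t|.\tag{4}$$

The quantities $A=|v_+|^2$, $B=|v_-|^2$ and $C=\operatorname{Re}(v_+\bar v_-)$ are affine in $c$. We have $A,B\le2/(\sqrt p-1)^2<1$, and $AB>0$ when $|c|<1$. Take $W_+=iv_+\sqrt{1/A-1}$ and $W_-=\pm iv_-\sqrt{1/B-1}$. Then (4) holds for one of the signs whenever $c\in(-1,1)$ is a root of
$$D(c)=(2-A-B-4t^2)^2AB-4C^2(1-A)(1-B).$$
This polynomial has degree at most four.

At $c=0$, the numbers $A,B,C$ are the entries of $M^2=(p+1-2\sqrt pN)/(p-1)^2$. Hence $A+B=\Sigma:=2(p+1)/(p-1)^2$ and $C^2\le 4pAB/(p+1)^2$. So $D(0)>0$ follows from
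$$(2-\Sigma)\Bigl(1-\frac{2\sqrt p}{p+1}\Bigr)>4t^2 .$$
This inequality holds because its left side exceeds $0.52$ for $p\ge7$ and exceeds $1$ for $p\ge19$.

At one endpoint $c=\pm1$ we have $A+B\le\Sigma$. There, put $a=\sqrt{1-A}$ and $b=\sqrt{1-B}$. Then
$$|a-b|\le\Sigma<\frac2{1+\sqrt p}<2|t|<a+b .$$
Since $v$ is real there, $D=AB\bigl((a-b)^2-4t^2\bigr)\bigl((a+b)^2-4t^2\bigr)$. If $AB\ne0$, this is negative, so $D$ has a root in $(-1,1)$. If $AB=0$, use the endpoint itself. The phase of one of $W_\pm$ is then free, and a triangle with sides $a,b,2|t|$ solves (4). ∎

## 4. The iteration

We use the simplified Newton method.

**Lemma 1.** *Let $\Phi$ be a $C^1$ map between real normed spaces of the same finite dimension. Let $\Lambda$ be linear with $\|\Lambda x\|\ge\sigma\|x\|$, where $\sigma>0$. Suppose that $\|\Phi(x_0)\|\le\rho$, and that $\|D\Phi-\Lambda\|\le\sigma/2$ on the ball of radius $2\rho/\sigma$ about $x_0$. Then*
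$$x_{t+1}=x_t-\Lambda^{-1}\Phi(x_t)$$
*converges to the unique zero $x_\infty$ of $\Phi$ in that ball, and $\|x_t-x_\infty\|\le2^{1-t}\rho/\sigma$.*

*Proof.* The iteration map is $\frac12$-Lipschitz on the ball and moves its centre by at most $\rho/\sigma$. ∎

By an *algebra* we mean a unital, conjugation-closed algebra of functions on a finite set. Suppose $V=f_0\mathcal A$, where $\mathcal A$ is an algebra and $|f_0|$ takes values in $\{0,1\}$. The *tangent vectors* at $f_0$ are the functions $if_0\theta$ with $\theta\in\mathcal A$ real.

**Lemma 2.** *Give such a space $V$ the $\ell^2$ norm or the sup norm, and let $S$ be an antilinear involution of $V$. Suppose that $\|h-Sh\|\ge\sigma\|h\|$ for all tangent vectors $h$ at $f_0$, and that*
$$\|f_0-Sf_0\|\le\rho\le\frac{\sigma^2}{4(1+\|S\|)}.$$
*Then Lemma 1 constructs $f\in V$ with $Sf=f$, $|f|=|f_0|$ and $\|f-f_0\|_\infty\le2\rho/\sigma$.*

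*Proof.* Restrict all functions to the support of $f_0$, and let $\Phi(\theta)=(1-S)(f_0e^{i\theta})$. Its domain and its target $\ker(1+S)$ both have real dimension $\dim_{\mathbb C}V$. Take $\Lambda=D\Phi(0)$ and note that $\|D\Phi(\theta)-\Lambda\|\le(1+\|S\|)\|\theta\|$. ∎

## 5. Proof of Theorem 2

By [FI, Theorem 6.1] and Theorem 1(a), we may assume that $p-1$ has a prime factor $d$ with $5\le d\le p^{1/250}$. We will find a character at which the equation $Rf=f$ is nearly degenerate, and then locate a second solution close to it.

Let $\lambda$ have order $d$. Put $s=c_0d^{-4}$, where $c_0$ is a small absolute constant. For $\phi\notin\langle\lambda\rangle$, write $\omega_j=\gamma(\phi\lambda^j)/\gamma(\phi)$.

**Choice of $\phi$.** For large $p$, some $\phi$ satisfies
$$|\omega_{\pm1}+e^{is^2}|\le s^3,\qquad|\omega_{\pm2}+i|\le s^3,\qquad|\omega_j\omega_{-j}-1|\ge1/d\quad(3\le j<d/2).\tag{5}$$
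To see this, apply Fact B and the Erdős–Turán–Koksma inequality with frequency cutoff $p^{1/4}$. As $\phi$ varies, the points $(\omega_1,\omega_{-1},\omega_2,\omega_{-2})$ have discrepancy $O(p^{-1/5})$. The same is true after adjoining any one coordinate $\omega_j\omega_{-j}$ with $3\le j<d/2$.

The first four conditions in (5) define a box of measure $v\asymp s^{12}$. Each remaining condition removes at most $v/(2d)$ from it. So the proportion of good $\phi$ is at least $3v/4-O(dp^{-1/5})$. This is positive because $d^{49}=o(p^{1/5})$.

The same count works with $s^3/2$ and $2/d$ in place of $s^3$ and $1/d$. So a good $\phi$ can be found by testing the characters to finite precision.

**The equations.** Write $\omega_j=e^{2i\alpha_j}$, with
$$\alpha_0=0,\qquad \alpha_{\pm1}=\tfrac\pi2+\tfrac{s^2}2+O(s^3),\qquad \alpha_{\pm2}=-\tfrac\pi4+O(s^3).$$
Let $\theta$ be a real function on the $d$-th roots of unity, and write $h=e^{i\theta}=\sum_{j\bmod d}h_jz^j$. If
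$$\operatorname{Im}(e^{-i\alpha_j}h_j)=0\quad\text{for all }j,\tag{6}$$
then $f=\gamma(\phi)^{1/2}\phi\,h(\lambda)$ satisfies $Rf=f$ by (1). It is therefore a conference signal.

Substitute
$$\theta=sa(z+z^{-1})+s^2(bz^2+\bar bz^{-2})+is^3c(z-z^{-1})+s^{5/2}\vartheta .$$
Here $a$ and $c$ are real, $b=b_1+ib_2$, and $\vartheta$ is a real function with $\vartheta_{\pm1}=\vartheta_{\pm2}=0$. Let $\Phi_j(a,b,c,\vartheta)$ be the left side of (6), divided by $s^3$ if $j=\pm1$, by $s^2$ if $j=\pm2$, and by $s^{5/2}$ otherwise.

We use $\ell^1$ norms of coefficients, and work on the unit ball about $x_0=(1,\frac12,0,0)$. The $\ell^1$ norm is submultiplicative. Expanding the exponential therefore gives, with absolute implied constants,
$$\begin{aligned}
h_{\pm1}&=i(sa-s^3a^3/2)-s^3\bigl(a(b_1\pm ib_2)\pm c\bigr)+O(s^{7/2}),\\
h_{\pm2}&=s^2\bigl(ib_1\mp b_2-a^2/2\bigr)+O(s^3).
\end{aligned}$$
The remaining part of $h$ is $1-s^2a^2+is^{5/2}\vartheta+O(s^3)$. The same error bounds hold for first derivatives. Hence $\Phi=\Phi^0+O(s^{1/2})$ in $C^1$, where
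$$\Phi^0_{\pm1}=ab_1-\frac a2\pm c,\qquad\Phi^0_{\pm2}=\frac{b_1\mp b_2-a^2/2}{\sqrt2},\qquad\Phi^0_j=\operatorname{Re}(e^{-i\alpha_j}\vartheta_j)\ \text{ otherwise}.$$

We have $\Phi^0(x_0)=0$. The derivative $\Lambda=D\Phi^0(x_0)$ is block diagonal, with the following blocks:

- the invertible map $(a,b_1,b_2,c)\mapsto\bigl(b_1\pm c,\ (b_1\mp b_2-a)/\sqrt2\bigr)$;
- the identity on $\vartheta_0$;
- for each $3\le j<d/2$, a real $2\times2$ block with unit rows and determinant $\pm\sin(\alpha_j+\alpha_{-j})$.

By (5), these last determinants have modulus at least $1/(2d)$. So we may take $\sigma\asymp1/d$ and $\rho=O(s^{1/2})$. On the ball of radius $2\rho/\sigma$,
$$\|D\Phi-\Lambda\|=O(ds^{1/2})=O(c_0^{1/2}/d).$$
For small $c_0$, Lemma 1 solves (6). The signal is non-character because $h_0$ and $h_1$ are both nonzero.

**The exceptional primes.** If a large prime $p\in(\sqrt x,x]$ is not covered, then $p(p-1)/2$ has no prime factor below $x^{1/500}$. The two-dimensional upper bound sieve [IK, Chapter 6] shows that there are $O(x/\log^2x)$ such $p$. ∎

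## 6. Adjoining a large prime

Let $B$ be a product of prime fields, of order $m\ge1$. Let $H$ be an $R$-stable algebra on $B$, and let $W\in H$ satisfy $|W|=1$ and $RW=W$. Define a linear unitary operator on $H$ by
$$Uv=\overline W\,R(W\bar v).$$
It satisfies
$$U\mathbf 1=\mathbf 1,\qquad\overline{Uv}=U^{-1}\bar v,\qquad R(Wv)=W\,U\bar v.$$

Let $\phi$ be a character of order $d\ge2$ modulo a further prime $p$. Choose $\beta$ with $\beta^2=\gamma(\phi)$, and put
$$(N,\tau)=\begin{cases}(2,\,-\bar\beta^2)&\text{if }d=2,\\ (3,\ \bar\beta^4\gamma(\phi^2))&\text{if }d\ge3.\end{cases}$$
We consider $u\in H$ in one of two situations.

- **(I)** $m=1$, $W=1$ and $|u|=1$.
- **(II)** $d$ is even. Some dilation $\iota$ of $B$ acts on $H$ as an involution, commutes with $R$ and fixes $W$. Moreover $\iota u=-u$ and $|u|=1-\delta$.

In case (II), tangent vectors at $u$ are taken in the $(-1)$-eigenspace of $\iota$. This eigenspace is $u$ times the algebra of $\iota$-invariant functions in $H$.

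**Proposition 3.** *Suppose that $u=\tau U^N\bar u$. Suppose also that, for some $\sigma\in(0,1]$, the following hold in the $\ell^2$ norm:*

(i) *$\|(1+U)v\|\ge\sigma\|v\|$ for $v\in H$;*

(ii) *$\|(1-\mu_\phi(\phi^j)U^2)v\|\ge\sigma\|v\|$ for $v\in H$ and $j\not\equiv0,\pm1\pmod d$;*

(iii) *$\|b-\tau U^N\bar b\|\ge\sigma\|b\|$ for all tangent vectors $b$ at $u$.*

*If $p\ge10^7m^2\sigma^{-4}$, then Lemma 2 applies with $S=R$ to*
$$f_0=\delta\otimes Wu+\beta\,(\phi\otimes W)\exp\Bigl(\frac{(N-1)i}{\sqrt p}\operatorname{Im}(\bar\beta\,\bar\phi\otimes U\bar u)\Bigr).$$
*The resulting $f=Rf$ is within $100m/(\sigma\sqrt p)$ of $f_*=\delta\otimes Wu+\beta\phi\otimes W$ in the sup norm. It is unimodular in case (I), and a conference signal in case (II).*

*Proof.* In case (I), let $V=\operatorname{span}(\delta,\langle\phi\rangle)$. In case (II), choose $g$ with $\phi(g)=-1$. Let $V$ be the $(-1)$-eigenspace of (dilation by $g$)$\,\otimes\,\iota$ on $\operatorname{span}(\delta,\langle\phi\rangle)\otimes H$. In both cases $V$ is $R$-stable and has the form $f_0\mathcal A$. Put $\epsilon=p^{-1/2}$ and $v=U\bar u$, so that $\|v\|^2\le m$.

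*The residual.* Replacing the exponential by its linear approximation changes $f_0$ by at most $2\epsilon^2\sqrt p\,\|v\|^2\le2\epsilon m$. The result is
$$\beta\phi\otimes W+\bigl(\delta\otimes Wu+\epsilon\,1^*\otimes Wv\bigr)-\epsilon\beta^2\phi^2\otimes W\bar v,$$
where the last term is omitted if $d=2$. For $d=2$ we have used that $\bar v=\tau v$, so that $\bar\beta v$ is purely imaginary.

The first term is fixed by $R$. For $d\ge3$ so is the last, because $\bar v=\tau Uv$. The middle term differs from the fixed vector $(1+R)(\delta\otimes Wu)$ by $\epsilon\,\delta\otimes Wv$. Therefore
$$\|f_0-Rf_0\|\le6\epsilon m .$$

*The derivative.* A tangent vector at $f_*$ has the form
$$h=\delta\otimes Wb+\sum_{j\bmod d}\beta[\phi^{1+j}]\otimes Wh_j,$$
where $b$ is tangent at $u$ and $\bar h_j=-h_{-j}$. Let $E$ be the norm of $h-(R^0_p\otimes R)h$. In the same coordinates, the components of this vector include
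$$y=b+\bar\beta Uh_1,\qquad y_j=h_j+\kappa_jUh_{-j}\quad(j\not\equiv-1),$$
where $\kappa_j=\gamma(\phi^{1+j})/\gamma(\phi)$. Direct substitution gives
$$\begin{aligned}
(1+U)h_0&=y_0,\\
(1-\mu_\phi(\phi^j)U^2)h_j&=y_j-\kappa_jUy_{-j}\qquad(j\not\equiv0,\pm1),\\
b-\tau U^N\bar b&=y-\tau U^N\bar y-\bar\beta Uy_1 .
\end{aligned}$$
In the last line, the final term is omitted if $d=2$.

Hypotheses (i)–(iii) now give $\sum_{j\ne\pm1}\|h_j\|^2\le4E^2/\sigma^2$ and $\|b\|\le3E/\sigma$. It follows that $\|h_{\pm1}\|\le\|b\|+E\le4E/\sigma$. Hence $\|h\|\le7E/\sigma$.

We have $\|R-R_p^0\otimes R\|\le2\epsilon$ and $\|f_0-f_*\|_\infty\le2\epsilon\sqrt m$. So tangent vectors at $f_0$ satisfy
$$\|h-Rh\|\ge(\sigma/7-6\epsilon\sqrt m)\|h\|\ge\sigma\|h\|/8 .$$
Finally $6\epsilon m\le(\sigma/8)^2/8$, so Lemma 2 applies. It gives $\|f-f_*\|_\infty\le96\epsilon m/\sigma+2\epsilon\sqrt m$. ∎

### Proof of Theorem 3(a)

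Take $B=\mathbb F_q$, let $H$ consist of all functions, let $\iota$ be $y\mapsto-y$, and let $\phi=\chi_p$. Condition (ii) is then empty. Write $e=e_q$ and $\nu(c)=q^{-1/2}\sum_ye(cy^2)$, and put
$$W(y)=\nu(1/2)^{-1/2}e(y^2/2).$$
Completing squares shows that $RW=W$, and that $U$ multiplies the function $y\mapsto e(ty)$ by $e(t^2/2)$. These eigenvalues are $q$-th roots of unity, so (i) holds with constant $2/q$.

The kernel of $U^2$ is $\nu(1)q^{-1/2}k(y-y')$, where $k(y)=e(-y^2/4)$. Therefore, for every function $g$,
$$(U^2\overline{kg})(y)=\nu(1)\,k(y)\,(Rg)(y/2).$$
Let $\psi$ have order $q-1$, so that $\psi$ is odd. Put
$$u=ak\psi,\qquad\text{where}\quad a^2=\tau\nu(1)\gamma(\psi)\bar\psi(2).$$
Then $u=\tau U^2\bar u$.

A tangent vector at $u$ is $b=iu\sum_\lambda\theta_\lambda\lambda$, where $\lambda$ runs over the even characters and $\bar\theta_\lambda=\theta_{\bar\lambda}$. For such $b$,
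$$b-\tau U^2\bar b=iu\sum_\lambda(\theta_\lambda+\kappa_\lambda\theta_{\bar\lambda})\lambda,\qquad\kappa_\lambda=\bar\lambda(2)\frac{\gamma(\psi\lambda)}{\gamma(\psi)}.$$
Here $\kappa_{1^*}=1$, and $\kappa_\lambda\kappa_{\bar\lambda}=\mu_\psi(\lambda)$ for $\lambda\ne1^*$. So (iii) holds for any $\sigma\le1$ with $2\sigma\le|1-\mu_\psi(\lambda)|$ for all even $\lambda\ne1^*$.

By Fact A, $J(\psi,\lambda)-J(\bar\psi,\lambda)$ is a nonzero algebraic integer. Its degree is at most $(q-1)/2$, and its conjugates have modulus at most $2\sqrt q$. Since its norm has modulus at least $1$, we may take
$$\sigma=(2\sqrt q)^{-(q-1)/2}\le2/q .$$
Then $10^7q^2\sigma^{-4}\le10^6(4q)^{q+1}$, and Proposition 3 applies. ∎

## 7. Arbitrarily many primes

Suppose $q-1$ has a prime factor that is at least $7$, and let $\ell(q)$ be the least such factor. Fix a character $\lambda_q$ of order $\ell(q)$. Put $G_q=\langle\lambda_q,\chi_q\rangle$ and
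$$M_q=\bigl\{\mu_\phi(\psi)^3:\ \phi\in\{\lambda_q,\lambda_q\chi_q\},\ \psi\in G_q\setminus\{1^*,\phi,\bar\phi\}\bigr\}.$$
A finite set of such primes is *$\eta$-nonresonant* if
$$\Bigl|1-\prod_{q\in I}z_q\Bigr|\ge\eta$$
for every nonempty subset $I$ and all choices $z_q\in M_q$.

**Theorem 4.** *For every $L\ge7$ there is an effective constant $C$ with the following property. Let $r\ge1$ and $0<\eta\le\frac12$. Let $q_1,\dots,q_r,p$ be distinct, $\eta$-nonresonant primes, all with $\ell\le L$. Put $m=q_1\cdots q_r$, and suppose that*
$$\min_i q_i\ge\eta^{-Cr^2},\qquad p\ge10^{12}\eta^{-4}m^2 .$$
*Then a conference signal of order $mp$ can be constructed.*

Proposition 3 asks for a solution of $u=\tau U^3\bar u$ that vanishes only at $0$. For our choice of $W$, each tensor factor of $U$ moves $\delta$ approximately around a $3$-cycle. Its cube therefore nearly fixes $\delta$, and this lets us write down an approximate $u$.

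*Proof.* Implied constants depend only on $L$. Put $\epsilon_i=q_i^{-1/2}$ and $\epsilon=\max\epsilon_i$.

**Step 1: the factors.** Fix $i$, and abbreviate $\lambda=\lambda_{q_i}$ and $\chi=\chi_{q_i}$. Apply case (I) of Proposition 3 to the prime $q_i$, with $\phi=\lambda$, $u=\tau^{1/2}$ and $\sigma=\eta/3$. Here $U=1$, so (i) and (iii) hold with constant $2$. Condition (ii) follows from nonresonance.

We obtain a unimodular $w_i=Rw_i$ in $\operatorname{span}(\delta,\langle\lambda\rangle)$ with
$$\|w_i-w_i^0\|_\infty=O(\epsilon_i/\eta),\qquad w_i^0=\tau^{1/2}\delta+\beta\lambda .$$

On the algebra $H_i=\operatorname{span}(\delta,G_{q_i})$, define $U_iv=\bar w_iR(w_i\bar v)$. Define the unitary $U_i^0$ in the same way from $w_i^0$ and $R^0_{q_i}$. Then $\|U_i-U_i^0\|_2=O(\epsilon_i/\eta)$, and
$$U_i^0\delta=\tau^{-1/2}\bar\beta[\bar\lambda],\qquad U_i^0[\lambda]=\tau^{-1/2}\bar\beta\,\delta,\qquad U^0_i[\psi]=\frac{\gamma(\lambda\bar\psi)}{\gamma(\lambda)}[\bar\psi]\quad(\psi\ne\lambda).$$
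The coefficients around the cycle $\delta\to[\bar\lambda]\to[\lambda]\to\delta$ have product $\bar\tau\bar\beta^4\gamma(\lambda^2)=1$.

Put $T_i=U_i^3$ and $T_i^0=(U_i^0)^3$. Choose $a_i$ with $a_i^2=(\gamma(\lambda\chi)/\gamma(\lambda))^3$. Then:

- $T_i^0$ fixes $\delta$, $1^*$, $\lambda$ and $\bar\lambda$;
- $T_i^0$ multiplies $\chi$ by $a_i^2$;
- $T_i^0$ preserves each remaining plane $\operatorname{span}(\psi,\bar\psi)$, and its square there is the scalar $\mu_\lambda(\psi)^3$.

By (2), we have $a_i^4=\mu_\lambda(\chi)^3$ and $a_i^{-4}=\mu_{\lambda\chi}(\chi)^3$. For the remaining $\psi$ we have $a_i^{-4}\mu_\lambda(\psi)^3=\mu_{\lambda\chi}(\psi\chi)^3$.

Call a number $z$ *$i$-admissible* if $z=1$ or $z^2\in M_{q_i}$. We have shown that for every eigenvalue $t$ of $T_i^0$, both $t$ and $t/a_i^2$ are $i$-admissible. Nonresonance and the inequality $|1-z^2|\le2|1+z|$ for $|z|=1$ give
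$$\Bigl|1+\prod_iz_i\Bigr|\ge\frac\eta2\qquad\text{whenever each $z_i$ is $i$-admissible.}\tag{7}$$

**Step 2: the function $u$.** Let $H,W,U,U^0,T,T^0$ be the tensor products of the $H_i,w_i,U_i,U_i^0,T_i,T_i^0$. Let $\iota$ dilate the $i$-th coordinate by an element $g_i$ with $\lambda_{q_i}(g_i)=1$ and $\chi_{q_i}(g_i)=-1$. It acts by signs on the characters in $G_{q_i}$. So it is an involution of $H$ that commutes with $R$ and fixes $W$.

Define
$$u_0=\sum_{j=1}^ra_j\,\mathbf 1^{\otimes(j-1)}\otimes\chi_{q_j}\otimes\delta^{\otimes(r-j)}.$$
Thus $u_0(y)=a_j\chi_{q_j}(y_j)$, where $y_j$ is the last nonzero coordinate of $y$. In particular $|u_0|=1-\delta$ and $\iota u_0=-u_0$. We will apply Lemma 2 in the sup norm, with $Sv=T\bar v$ on the $(-1)$-eigenspace of $\iota$.

Write $T_i-T_i^0$ in the unnormalized basis $\{\delta\}\cup G_{q_i}$. Coordinates in this basis give a norm equivalent to the sup norm, with constants depending only on $L$. The entries from $G_{q_i}$ to $\delta$ are $O(1/\eta)$, and all other entries are $O(\epsilon_i/\eta)$. Let $T_i^1$ be $T_i^0$ plus the entries from $G_{q_i}$ to $\delta$, and put $T^1=\bigotimes T_i^1$.

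In the sup norm,
$$T_i\mathbf 1=\mathbf 1,\qquad T_i\delta=\delta+O(\epsilon_i/\eta),\qquad T_i\chi_{q_i}=a_i^2\chi_{q_i}+O(\epsilon_i/\eta).$$
The last estimate holds because $T_i\chi_{q_i}$ changes sign under dilation by $g_i$, and so vanishes at $0$.

Sup operator norms are multiplicative under tensor products. Hence there is $K=\eta^{-O(r)}$, with $K\ge2(2L)^{r/2}/\eta$, such that
$$\|T\|_\infty,\ \|T^1-T^0\|_\infty\le K,\qquad\|T-T^1\|_\infty,\ \|u_0-T\bar u_0\|_\infty\le K\epsilon.\tag{8}$$

A tangent vector $h$ at $u_0$ satisfies $\bar h=-\bar u_0^2h$. So $h-T\bar h=(1+T\bar u_0^2)h$.

For $I\subseteq\{1,\dots,r\}$, let $H_I$ consist of the functions in $H$ supported where exactly the coordinates in $I$ are nonzero. The unitary $T^0$ preserves $H_I$. For $I\ne\emptyset$, multiplication by $\bar u_0^2$ acts on $H_I$ as the scalar $a_{\max I}^{-2}$. So (7) gives
$$\|(1+T^0\bar u_0^2)h\|_2\ge\tfrac\eta2\|h\|_2\qquad(h\in H,\ h(0)=0).\tag{9}$$

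Functions in $H_I$ are constant on at most $(2L)^r$ sets of equal size that partition their stratum. So on each $H_I$ with $I\neq\emptyset$, the inequality (9) holds in the sup norm with constant $1/K$.

The operator $T^1-T^0$ maps $H_I$ into $\bigoplus_{I'\subsetneq I}H_{I'}$. Let $y=(1+T^1\bar u_0^2)h$, and let $m_s$ be the largest sup norm of a component $h_I$ with $|I|\ge s$. Then $m_{r+1}=0$ and
$$m_s\le K(\|y\|_\infty+Km_{s+1})\qquad(1\le s\le r).$$
Hence $\|h\|_\infty\le K^{2r}\|y\|_\infty$.

Choose $C$ so large that $\epsilon\le K^{-4r-2}/32$. By (8), the hypotheses of Lemma 2 hold with $\sigma=K^{-2r}/2$ and $\rho=K\epsilon$. We obtain $u$ with
$$u=T\bar u,\qquad\iota u=-u,\qquad|u|=1-\delta,\qquad\|u-u_0\|_\infty\le\eta/16 .$$

**Step 3: adjoining $p$.** We apply case (II) of Proposition 3 with $\phi=\lambda_p\chi_p$ and $\sigma=\eta/12$. Now $\tau$ is the constant attached to this $\phi$, and we use $\tau^{1/2}u$ in place of $u$. Enlarging $C$, we may assume that $\|U-U^0\|_2\le\eta/24$.

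Let $\xi$ be an eigenvalue of $U^0$. Then $\xi^3$ is an eigenvalue of $T^0$, so (7) gives
$$|1+\xi|\ge\tfrac13|1+\xi^3|\ge\eta/6.$$
For $\mu=\mu_\phi(\phi^j)$ we have $\mu^3\in M_p$, so nonresonance gives
$$|1-\mu\xi^2|\ge\tfrac13|1-\mu^3\xi^6|\ge\eta/3.$$
Since $U^0$ is unitary, (i) and (ii) follow. By (9), condition (iii) holds with constant
$$\eta/2-\|T-T^0\|_2-2\|u-u_0\|_\infty\ge\eta/4 .$$
Finally $10^7\cdot12^4<10^{12}$, so Proposition 3 gives the signal. ∎

The parameters $L$ and $\eta$ enter only the proof of convergence. The iterations themselves do not depend on them.

## 8. Proof of Theorem 3(b) and (c)

Let $\mathcal E$ consist of the orders in Theorem 3(a), together with all orders covered by Theorem 4 for some $L$ and $\eta$.

Fix $L$, and let $\mathcal P$ be the set of primes with $\ell(q)\le L$. Its density among the primes is
$$c_L=1-\prod_{\substack{7\le\ell\le L\\ \ell\text{ prime}}}\Bigl(1-\frac1{\ell-1}\Bigr),$$
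which tends to $1$ as $L\to\infty$.

**Lemma 5.** *Let $Y\ge3$, $|\zeta|=1$ and $\eta\ge\exp(-(\log Y)^{1/3})$. The number of primes $q\in\mathcal P$ with $q\le Y$ and $\operatorname{dist}(\zeta,M_q)<\eta$ is $O_L(\eta Y/\log Y)$.*

*Proof.* Fix $\ell=\ell(q)$, and fix the exponents that express $\phi$ and $\psi$ as powers of $\lambda_q\chi_q$. There are $O_L(1)$ choices. The character $\lambda_q\chi_q$ is the $2\ell$-th power residue symbol at a prime ideal $\mathfrak q$ of $\mathbb Q(e^{\pi i/\ell})$ of norm $q$.

By Weil's theorem [W], Jacobi sums of fixed powers of this symbol are, up to sign, algebraic Hecke characters of $\mathfrak q$. So by (2), $\xi(\mathfrak q)=\mu_\phi(\psi)^6$ is a unitary algebraic Hecke character. By Fact A it has infinite order, and hence nontrivial infinity type.

For $h\ge1$, the $L$-function of $\xi^h$ is therefore entire and not self-dual, and its analytic conductor is $O_L(h^{\ell})$. The prime number theorem for Hecke characters [IK, Theorem 5.13 and §5.10] gives
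$$\sum_{N\mathfrak q\le Y}\xi^h(\mathfrak q)\ll_L Ye^{-c\sqrt{\log Y}}\qquad(1\le h\le e^{\sqrt{\log Y}}),$$
with $c=c(L)>0$. The primes being counted have $\xi(\mathfrak q)$ in an arc of length $O(\eta)$. The Erdős–Turán inequality finishes the proof. ∎

Fix $A>\log(4L+1)$. For large $x$, put
$$\eta=(\log x)^{-A},\qquad z=\exp\bigl((\log\log x)^4\bigr),\qquad y=x^{1/(\log\log x)^2},$$
and let
$$\Omega=\sum_{q\in\mathcal P,\ z<q\le y}\frac1q\sim c_L\log\log x .$$

Let $1\le r\le\log\log x$. Consider the tuples $(q_1,\dots,q_r,p)$ of primes in $\mathcal P$ with
$$z<q_i\le y,\qquad\sqrt x<p\le x/m,\qquad\text{where } m=q_1\cdots q_r.$$
Here $m\le x^{1/\log\log x}$. So all these tuples satisfy the size conditions of Theorem 4. Their number is, uniformly in $r$,
$$(1+o(1))\,c_L\,\Omega^r\frac x{\log x}.$$
The proportion with a repeated prime is $O(r^2/z)$.

Each $M_q$ has at most $4L$ elements. After numbering them, nonresonance amounts to at most $(4L+1)^{r+1}$ inequalities. Each one fails for a proportion $O_L(\eta)$ of the tuples:

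- If it involves $p$, fix the $q_i$ and apply Lemma 5 with $Y=x/m$.
- Otherwise, bound the number of choices of $p$ by $O(x/(m\log x))$. Fix all the $q_i$ except one that occurs in the inequality. By Lemma 5 and partial summation, the bad values of that prime have reciprocal sum $O_L(\eta\Omega)$.

By the choice of $A$, we have $(4L+1)^{r+1}\eta\to0$. Each product $mp$ arises from at most $r!$ tuples. Therefore
$$\#\{n\in\mathcal E:\ n\le x,\ n\text{ has }r+1\text{ prime factors}\}\ \ge\ (1+o(1))\,c_L\,\frac x{\log x}\,\frac{\Omega^r}{r!}.\tag{10}$$

For (b), take $r=k-1$. By Landau's theorem, the number of $n\le x$ with $k$ prime factors is asymptotic to
$$\frac{x(\log\log x)^{k-1}}{(k-1)!\,\log x}.$$
By (10), the lower relative density of $\mathcal E$ is at least $c_L^k$. Now let $L\to\infty$.

For (c), take $r=\lfloor\Omega\rfloor$. By Stirling's formula, the right side of (10) is $x(\log x)^{c_L-1+o(1)}$. Again let $L\to\infty$. ∎
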